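\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[matrix,arrow]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rex}{Rex}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\wt}{wt}
\newcommand{\tens}{\boxtimes}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
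\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title[Deligne products via left exact functors]{Deligne products of module categories for vertex operator algebras via left exact functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of McRae's theorem that the Deligne tensor product of locally finite categories of modules for vertex operator algebras $U$ and $V$ is a category of $U\otimes V$-modules. The proof applies one elementary representability lemma three times. It uses no projective objects and no reduction to finite categories, and it does not assume that the Deligne product exists. We also give a shorter proof, with one hypothesis removed, that this realization respects the braided tensor structure of Huang--Lepowsky--Zhang. As an application, we recover the corresponding theorem for $C_1$-cofinite modules.
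\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many vertex operator algebras are studied as extensions of a tensor product $U\otimes V$ of two better understood ones. This method requires a description of $U\otimes V$-modules, and of their braided tensor structure in the sense of Huang, Lepowsky, and Zhang \cite{HLZ3,HLZ8}, in terms of $U$-modules and $V$-modules. The expected description is the Deligne tensor product \cite{De}. Given $\CC$-linear abelian categories $\cU$ and $\cV$, this is an abelian category $\cD$ with a bilinear functor $\otimes:\cU\times\cV\to\cD$, right exact in each variable, such that restriction along $\otimes$ is an equivalence
\begin{equation}\label{eqn:univ}
\Rex(\cD;\cC)\longrightarrow\Rex(\cU,\cV;\cC)
\end{equation}
for every abelian category $\cC$. Here $\Rex$ denotes the category of functors that are linear and right exact in each variable.

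When one of the two module categories is semisimple, the expected description was confirmed in \cite[Theorem 5.5]{CKM}. The general case is the main theorem of McRae \cite[Theorem 1.1]{McR}:

\begin{thm}\label{thm:main}
Let $U$ and $V$ be vertex operator algebras. Suppose $\cU$ and $\cV$ are locally finite abelian categories of grading-restricted generalized modules for $U$ and for $V$, each closed under subquotients. Write $\cD(\cU,\cV)$ for the category of those finite-length grading-restricted generalized $U\otimes V$-modules whose cyclic $U$-submodules all lie in $\cU$ and whose cyclic $V$-submodules all lie in $\cV$. Then the tensor product of vector spaces defines a functor $\otimes:\cU\times\cV\to\cD(\cU,\cV)$ which makes $\cD(\cU,\cV)$ a Deligne tensor product of $\cU$ and $\cV$.
\end{thm}

The proof in \cite{McR} first shows that tensor products of projective covers are projective covers. It then exhausts $\cD(\cU,\cV)$ by finite subcategories, extends a given bifunctor to each of them using projective presentations, and glues the extensions together. For $C_2$-cofinite $U$ and $V$, Gao and Yang \cite[Proposition 4.6]{GY} instead deduce the theorem from the case of finite-dimensional algebras.

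The purpose of this paper is to give a direct proof in the general case. We show that a left exact contravariant functor $H$ on a category of Noetherian modules is represented by a possibly large module, namely the union of the values of $H$ on cyclic modules (Lemma \ref{lem:rep}). Applying this to $\cU$, to $\cV$, and to $\cD(\cU,\cV)$ shows that left exact functors on $\cD(\cU,\cV)$ and left exact bifunctors on $\cU\times\cV$ are represented by the same modules. The equivalence \eqref{eqn:univ} then follows from the Yoneda lemma. The whole argument is in Section \ref{sec:Deligne}, and the only outside result it uses, apart from the Yoneda lemma, is the Jacobson density theorem.

The ingredients have a history. Lemma \ref{lem:rep} is a concrete case of Gabriel's description of locally Noetherian categories \cite[Chapter II, \S 4]{Ga}, and its proof adapts the idea of Watts' theorem \cite{Wa}. Left exact bifunctors were used to construct tensor products of categories by Kelly \cite{Ke} and L\'opez Franco \cite{LF}. For vertex operator algebras, Gao and Yang \cite{GY}, building on work of Li \cite{Li}, showed that $X\mapsto\Hom(-\otimes-,X)$ is fully faithful and that the bifunctor of intertwining operators is of this form. Our contribution is to observe that every left exact bifunctor on $\cU\times\cV$ is of this form, and that this replaces the projective covers and the gluing.

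We also obtain a shorter proof of the braided version \cite[Theorem 4.11]{McR}:

\begin{thm}\label{thm:braided}
In the setting of Theorem \ref{thm:main}, suppose $\cU$ and $\cV$ admit the braided tensor structure of \cite{HLZ8}.
\begin{enumerate}
\item The category $\cD(\cU,\cV)$ admits this structure as well. Together with its twist, the structure agrees with the one that $\cD(\cU,\cV)$ inherits as a Deligne tensor product.
\item Suppose also that $U$ and $V$ are self-contragredient, that $\cU$ and $\cV$ are closed under contragredients, and that their simple objects are rigid. Then $\cD(\cU,\cV)$ is a braided ribbon category whose duals are the contragredient modules.
\end{enumerate}
\end{thm}

The statement in \cite{McR} has a further hypothesis on images of intertwining operators, which we do not need. The main saving is that we construct only one tensor structure, so no comparison theorem for tensor functors is required. Finally, writing $\cC^1_V$ for the category of $C_1$-cofinite grading-restricted generalized $V$-modules, we recover \cite[Theorem 1.2]{McR}:

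\begin{thm}\label{thm:C1}
Suppose $U$ and $V$ are $\NN$-graded and both $\cC^1_U$ and $\cC^1_V$ are closed under contragredients. Then $\cC^1_{U\otimes V}$ has the braided tensor structure of \cite{HLZ8}, and with this structure it is the Deligne tensor product of the braided tensor categories $\cC^1_U$ and $\cC^1_V$.
\end{thm}

None of our proofs relies on a result of \cite{McR}. We point out below where we borrow its ideas.

\section{Preliminaries}

\subsection{Categories and functors}\label{subsec:cats}

All algebras are unital associative $\CC$-algebras, all categories of modules are full and closed under isomorphism, and all functors are $\CC$-linear in each variable.

Let $\cC_1,\ldots,\cC_n$ be essentially small abelian categories. If $\cC$ is an additive category with cokernels, $\Rex(\cC_1,\ldots,\cC_n;\cC)$ is the category of functors $\cC_1\times\cdots\times\cC_n\to\cC$ that preserve cokernels in each variable. If $\cC$ has kernels, $\Lex(\cC_1,\ldots,\cC_n;\cC)$ is the category of \emph{contravariant} functors that send cokernels to kernels in each variable. We omit $\cC$ from the latter notation when it is the category of all vector spaces. Cokernels in $\Rex$ and kernels in $\Lex$ exist and are computed objectwise.

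\begin{remark}\label{rem:kernel}
Call a functor from $\cC$ to vector spaces \emph{representable} if it is isomorphic to $\Hom_\cC(Z,-)$ for some $Z$. If $\cC$ has cokernels, then the kernel of a natural transformation between representable functors is representable. Indeed, a transformation $\Hom_\cC(Z_1,-)\to\Hom_\cC(Z_2,-)$ comes from a morphism $Z_2\to Z_1$, whose cokernel represents the kernel.
\end{remark}

\begin{defn}
A \emph{Noetherian category} of modules for an algebra $A$ is a category $\cU$ of finitely generated left $A$-modules that is closed under subquotients and finite direct sums. We write $\wh{\cU}$ for the category of all $A$-modules whose cyclic submodules lie in $\cU$.
\end{defn}

The category $\wh\cU$ is closed under subquotients and arbitrary direct sums. Let $\Lambda(\cU)$ be the set of left ideals $\fa\subseteq A$ with $A/\fa\in\cU$. It is closed under finite intersections, since $A/(\fa\cap\fa')$ embeds in $A/\fa\oplus A/\fa'$. Thus any finite set of vectors in an object of $\wh\cU$ is annihilated by some $\fa\in\Lambda(\cU)$.

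\subsection{Vertex operator algebras and their modules}\label{subsec:VOA}

We refer to \cite{FHL, LL} for the basic theory. A \emph{generalized module} for a vertex operator algebra $V$ is a weak module $W=\bigoplus_{h\in\CC}W_{[h]}$ graded by generalized $L(0)$-eigenvalues. It is \emph{grading restricted} if, for each $h$, we have $\dim W_{[h]}<\infty$ and $W_{[h-n]}=0$ for all large $n\in\NN$. In this case we write $W'=\bigoplus_h W_{[h]}^*$ for the contragredient module, $\overline{W}=\prod_h W_{[h]}$ for the completion, and $\pi_h:\overline{W}\to W_{[h]}$ for the projections. A category of modules is \emph{locally finite} if its objects have finite length and its morphism spaces are finite dimensional.

Let $A_V$ be the tensor algebra of the vector space $V[t,t^{-1}]$. It acts on any weak $V$-module by $vt^n\mapsto v_n$, and $A_V$-submodules and $A_V$-homomorphisms are the same as $V$-submodules and $V$-homomorphisms. On a weak $U\otimes V$-module, the modes of $U=U\otimes\vac$ and $V=\vac\otimes V$ commute, and
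\begin{equation}\label{eqn:modes}
(u\otimes v)_n=\sum_{j\in\ZZ}u_jv_{n-j-1},
\end{equation}
where only finitely many terms act nontrivially on any given vector. Hence submodules and homomorphisms of weak $U\otimes V$-modules are the same as those for the algebra $A_U\otimes A_V$.

\subsection{Vertex algebraic tensor categories}\label{subsec:HLZ}

This subsection is not needed for Theorem \ref{thm:main}. Let $W_1,W_2,W_3$ be grading-restricted generalized $V$-modules. An \emph{intertwining map} is a linear map $I:W_1\otimes W_2\to\overline{W}_3$ such that for all $v\in V$, $w_i\in W_i$, and $w'\in W_3'$, the series
\begin{equation}\label{eqn:Jacobi}
\begin{gathered}
\langle w',Y(v,z)I(w_1\otimes w_2)\rangle,\qquad \langle w',I(Y(v,z-1)w_1\otimes w_2)\rangle,\\
\langle w',I(w_1\otimes Y(v,z)w_2)\rangle
\end{gathered}
\end{equation}
are the Laurent expansions at $\infty$, $1$, and $0$ of a single element of $\CC[z^{\pm1},(z-1)^{-1}]$. This is the Jacobi identity for $P(1)$-intertwining maps \cite[Definition 4.2]{HLZ3}, written in its standard rational function form. By \cite[Proposition 4.8]{HLZ3}, the formula
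\begin{equation}\label{eqn:map_op}
\cY(w_1,x)w_2=x^{L(0)}I(x^{-L(0)}w_1\otimes x^{-L(0)}w_2)
\end{equation}
gives a bijection from intertwining maps to logarithmic intertwining operators. The space $\cI(W_1,W_2;W_3)$ of intertwining maps sends cokernels in $W_1$ or $W_2$ to kernels, since the condition on \eqref{eqn:Jacobi} passes to quotients of $W_1$ and $W_2$.

Let $\cV$ be a category of grading-restricted generalized $V$-modules closed under subquotients and finite direct sums. A \emph{fusion product} $W_1\tens W_2$ in $\cV$ is an object representing the functor $\cI(W_1,W_2;-)$ on $\cV$. The homogeneous components of the values of the universal intertwining map span $W_1\tens W_2$ \cite[Proposition 4.23]{HLZ3}. From now on, $\cY$ denotes the universal intertwining operator of whichever pair of modules is involved. If all fusion products exist, then $\tens$ is a bifunctor with
\begin{equation}\label{eqn:morph}
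(f_1\tens f_2)\cY(w_1,x)w_2=\cY(f_1(w_1),x)f_2(w_2),
\end{equation}
and it is right exact in each variable by the exactness property of $\cI$.

As in \cite{McR}, we say that $\cV$ \emph{admits the braided tensor structure of} \cite{HLZ8} if it contains $V$, has fusion products, and is a braided tensor category with unit $V$ whose unit isomorphisms, braiding, twist, and associativity isomorphisms satisfy
\begin{equation}\label{eqn:structure}
\begin{gathered}
l(\cY(v,x)w)=Y(v,x)w,\qquad r(\cY(w,x)v)=e^{xL(-1)}Y(v,-x)w,\\
\cR(\cY(w_1,x)w_2)=e^{xL(-1)}\cY(w_2,e^{\pi i}x)w_1,\qquad\theta=e^{2\pi iL(0)},\\
\overline{\cA}\big(\cY(w_1,r_1)\cY(w_2,r_2)w_3\big)=\cY(\cY(w_1,r_1-r_2)w_2,r_2)w_3.
\end{gathered}
\end{equation}
In the last line, $r_1>r_2>r_1-r_2>0$, logarithms are real, and bars denote extensions of homomorphisms to completions. The product and the iterate are sums over the weights of the intermediate module, and they are required to converge absolutely when paired with any vector in the graded dual.

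\section{Deligne tensor products}\label{sec:Deligne}

\subsection{Left exact functors}

Let $\cU$ and $\cV$ be Noetherian categories of modules for algebras $A$ and $B$.

\begin{lemma}\label{lem:rep}
The functor $\wh\cU\to\Lex(\cU)$ given by $R\mapsto\Hom_A(-,R)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $H\in\Lex(\cU)$ and write $f^*=H(f)$, so that $f^*$ is injective whenever $f$ is surjective. The quotient maps $A/\fa'\to A/\fa$ for $\fa'\subseteq\fa$ in $\Lambda(\cU)$ therefore give a directed union of vector spaces
\[
R_H=\bigcup_{\fa\in\Lambda(\cU)}H(A/\fa).
\]
For $M\in\cU$, $h\in H(M)$, and $m\in M$, choose $\fa\in\Lambda(\cU)$ annihilating $m$, let $e_m:A/\fa\to M$ send $1+\fa$ to $m$, and set $\wh h(m)=e_m^*h\in R_H$. This is independent of $\fa$ and linear in both $h$ and $m$, and for any morphism $f$ into $M$,
\begin{equation}\label{eqn:hat}
\wh{f^*h}=\wh h\circ f.
\end{equation}
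Let $a\in A$ act on $g\in H(A/\fa)$ by $a\cdot g=\wh g(a+\fa)$. By \eqref{eqn:hat}, this is well defined on $R_H$, and
\[
a\cdot\wh h(m)=\wh{e_m^*h}(a+\fa)=\wh h(am).
\]
Every $g\in H(A/\fa)$ equals $\wh g(1+\fa)$. It follows that $R_H$ is an $A$-module, that each $\wh h:M\to R_H$ is a homomorphism, and that $R_H\in\wh\cU$. Thus $H\mapsto R_H$ is a functor $\Lex(\cU)\to\wh\cU$, and we have a map
\[
H(M)\longrightarrow\Hom_A(M,R_H),\qquad h\longmapsto\wh h,
\]
natural in $M$ and $H$. We claim that it is bijective. Fix generators $m_1,\ldots,m_n$ of $M$.

If $\wh h=0$, then $e_{m_i}^*h=0$ for all $i$, with a common choice of $\fa$. So $h$ pulls back to $0$ along the surjection $(A/\fa)^n\to M$ defined by the $e_{m_i}$, and hence $h=0$.

Now let $\varphi:M\to R_H$ be a homomorphism. The vectors $\varphi(m_i)$ lie in a common $H(A/\fa)$, so together they form an element $h\in H(N)$, where $N=(A/\fa)^n$, such that $\varphi(M)\subseteq\wh h(N)$. Consider
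\[
L=\{(m,y)\in M\oplus N\mid\varphi(m)=\wh h(y)\}\in\cU,
\]
with projections $p:L\to M$ and $q:L\to N$. Then $p$ is surjective, and $\wh{q^*h}=\wh h\circ q=\varphi\circ p$ vanishes on $\Ker p$. By \eqref{eqn:hat} and the injectivity just proved, $q^*h$ restricts to $0$ in $H(\Ker p)$. Left exactness gives $g\in H(M)$ with $p^*g=q^*h$. Then $\wh g\circ p=\varphi\circ p$, so $\wh g=\varphi$. This proves the claim.

Conversely, let $H=\Hom_A(-,R)$ with $R\in\wh\cU$. Evaluation at $1+\fa$ identifies $H(A/\fa)$ with $\{b\in R\mid\fa b=0\}$ and $\wh h(m)$ with $h(m)$. Thus $R_H\cong R$ as $A$-modules, naturally in $R$.
\end{proof}

Let $\cE$ be the category of $A\otimes B$-modules that lie in $\wh\cU$ as $A$-modules and in $\wh\cV$ as $B$-modules. It is closed under subquotients and direct sums.

\begin{cor}\label{cor:two}
The functor $\cE\to\Lex(\cU,\cV)$ given by $R\mapsto\Hom_{A\otimes B}(-\otimes-,R)$ is an equivalence.
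\end{cor}

\begin{proof}
A linear equivalence induces an equivalence on objects equipped with an action of $A$. So by Lemma \ref{lem:rep} for $\cV$, the functor $R\mapsto\Hom_B(-,R)$ is an equivalence from the category of $A\otimes B$-modules lying in $\wh\cV$ to $\Lex(\cV;A\text{-Mod})$. For $W\in\cV$, the $A$-module $\Hom_B(W,R)$ embeds in some $R^n$. Also, $R$ is the union of its $A$-submodules $\Hom_B(B/\fb,R)$ for $\fb\in\Lambda(\cV)$. Hence $R\in\wh\cU$ if and only if $\Hom_B(W,R)\in\wh\cU$ for all $W$. Using Lemma \ref{lem:rep} for $\cU$, we get equivalences
\[
\cE\simeq\Lex(\cV;\wh\cU)\simeq\Lex(\cV;\Lex(\cU))\cong\Lex(\cU,\cV).
\]
Their composition sends $R$ to $(M,W)\mapsto\Hom_A(M,\Hom_B(W,R))=\Hom_{A\otimes B}(M\otimes W,R)$.
\end{proof}

\subsection{The universal property}

Let $\cD$ be the category of finitely generated modules in $\cE$. We call $M\otimes W$, for $M\in\cU$ and $W\in\cV$, a \emph{pure tensor}. The next lemma is the counterpart of \cite[Proposition 3.2]{McR}.

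\begin{lemma}\label{lem:cover}
The objects of $\cD$ are exactly the quotients of pure tensors.
\end{lemma}

\begin{proof}
A pure tensor $M\otimes W$ is finitely generated. It is a direct sum of copies of $M$ over $A$, and of copies of $W$ over $B$. So it and its quotients lie in $\cD$. Conversely, let $b_1,\ldots,b_n$ generate $X\in\cD$, and choose $\fa\in\Lambda(\cU)$ and $\fb\in\Lambda(\cV)$ annihilating all $b_i$. Since the actions of $A$ and $B$ commute, $(a_i+\fa)_i\otimes(c+\fb)\mapsto\sum_i(a_i\otimes c)b_i$ is a well-defined surjection $(A/\fa)^n\otimes B/\fb\to X$.
\end{proof}

\begin{thm}\label{thm:algebra}
Suppose every pure tensor is a Noetherian $A\otimes B$-module. Then $\cD$ is a Noetherian category, and each of its objects is the cokernel of a morphism between pure tensors. Moreover, \eqref{eqn:univ} is an equivalence for every additive category $\cC$ with cokernels. In particular, $\cD$ is a Deligne tensor product of $\cU$ and $\cV$.
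\end{thm}

\begin{proof}
By Lemma \ref{lem:cover}, all objects of $\cD$ are Noetherian modules, so $\cD$ is a Noetherian category. Applying that lemma to $X\in\cD$ and then to the kernel of the resulting surjection gives an exact sequence $Q\to P\to X\to0$ with $P$ and $Q$ pure tensors.

By the definition of $\cD$, we have $\wh\cD=\cE$. So Lemma \ref{lem:rep} for $\cD$ and Corollary \ref{cor:two} identify both $\Lex(\cD)$ and $\Lex(\cU,\cV)$ with $\cE$, compatibly with restriction along $\otimes$. Restriction $\Lex(\cD)\to\Lex(\cU,\cV)$ is therefore an equivalence. Now consider the commutative square
\[
\xymatrixcolsep{3pc}
\xymatrix{
\Rex(\cD;\cC)^{\mathrm{op}}\ar[r]\ar[d] & \Fun(\cC,\Lex(\cD))\ar[d]^{\simeq}\\
\Rex(\cU,\cV;\cC)^{\mathrm{op}}\ar[r] & \Fun(\cC,\Lex(\cU,\cV))
}
\]
in which the vertical arrows are restrictions and the horizontal arrows send $\cF$ to the functor $Z\mapsto\Hom_\cC(\cF(-),Z)$. The horizontal arrows are fully faithful by the Yoneda lemma, so the left arrow is fully faithful.

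For essential surjectivity, let $\cB\in\Rex(\cU,\cV;\cC)$. Since the right arrow is an equivalence, there is a functor $Z\mapsto H_Z$ from $\cC$ to $\Lex(\cD)$ with
\[
H_Z(M\otimes W)\cong\Hom_\cC(\cB(M,W),Z)
\]
naturally in $M$, $W$, and $Z$. For $Q\to P\to X\to 0$ as above, $H_Z(X)$ is the kernel of $H_Z(P)\to H_Z(Q)$. By Remark \ref{rem:kernel}, $Z\mapsto H_Z(X)$ is thus represented by some object $\cF(X)$. The Yoneda lemma makes $\cF$ a functor with $\cF\circ\otimes\cong\cB$, and $\cF$ is right exact because each $H_Z\cong\Hom_\cC(\cF(-),Z)$ is left exact.
\end{proof}

\subsection{The category \texorpdfstring{$\cD(\cU,\cV)$}{D(U,V)}}

It remains to specialize to vertex operator algebras.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{subsec:VOA}, $\cU$ and $\cV$ are Noetherian categories of modules for $A=A_U$ and $B=A_V$. Suppose first that $M\in\cU$ and $W\in\cV$ are simple. Then $\End_A(M)$ is a finite-dimensional division algebra, so it equals $\CC$. Write a non-zero vector of $M\otimes W$ as $\sum_i m_i\otimes w_i$, with the $m_i$ linearly independent and $w_1\neq0$. By the density theorem, some element of $A$ maps it to $m_1\otimes w_1$, which generates $M\otimes W$. So $M\otimes W$ is simple. Since $\otimes$ is exact, every pure tensor has finite length, and Theorem \ref{thm:algebra} applies.

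We check that $\cD=\cD(\cU,\cV)$. An object of $\cD(\cU,\cV)$ is finitely generated and lies in $\cE$, so it lies in $\cD$. Conversely, the weights of a finitely generated grading-restricted module lie in finitely many sets of the form $h+\NN$. Hence pure tensors are grading-restricted generalized $U\otimes V$-modules of finite length. So are their quotients, and thus $\cD\subseteq\cD(\cU,\cV)$ by Lemma \ref{lem:cover}.
\end{proof}

\begin{remark}
The gradings were used only in the last paragraph. Thus Theorem \ref{thm:main} also holds with ``grading-restricted generalized'' replaced by ``weak'' throughout.
\end{remark}

\section{Tensor categories for tensor product vertex operator algebras}

In this section, $\cU$ and $\cV$ are as in Theorem \ref{thm:braided}, and $\cD=\cD(\cU,\cV)$.

\subsection{Fusion products}

Let $X$ be a grading-restricted generalized $U\otimes V$-module. The commuting operators $L_U(0)$ and $L_V(0)$ associated to the two conformal vectors preserve each finite-dimensional space $X_{[n]}$. So $X=\bigoplus_{h,k}X_{[h,k]}$ is bigraded by their generalized eigenvalues, and $\overline X=\prod_{h,k}X_{[h,k]}$, with projections $\pi_{h,k}$. Set $X_{[*,k]}=\bigoplus_hX_{[h,k]}$ and $X_{[h,*]}=\bigoplus_kX_{[h,k]}$. If $X\in\cD$, then $X$ is a quotient of some $M\otimes W$, so $X_{[*,k]}$ is a quotient of $M\otimes W_{[k]}$, a finite direct sum of copies of $M$. Thus
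\begin{equation}\label{eqn:slices}
X_{[*,k]}\in\cU\quad\text{and likewise}\quad X_{[h,*]}\in\cV\qquad(X\in\cD).
\end{equation}
This is what allows us to drop the hypothesis on images of intertwining operators.

Let $I_U$ and $I_V$ be the universal intertwining maps of $M_1,M_2\in\cU$ and $W_1,W_2\in\cV$. Define $I_U\otimes I_V$ by letting the $(h,k)$-component of its value on $(m_1\otimes w_1)\otimes(m_2\otimes w_2)$ be $\pi_hI_U(m_1\otimes m_2)\otimes\pi_kI_V(w_1\otimes w_2)$. It is an intertwining map for $U\otimes V$, because on decomposable vectors each series in \eqref{eqn:Jacobi} is the product of the corresponding series for $I_U$ and $I_V$. By \eqref{eqn:map_op}, its intertwining operator is the tensor product of those of $I_U$ and $I_V$.

The next proof separates the two sets of variables as in \cite[Theorem 4.3]{McR}. Working with intertwining maps lets us treat them symmetrically and avoid formal calculus.

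\begin{prop}\label{prop:fusion}
The module $(M_1\tens M_2)\otimes(W_1\tens W_2)$, with $I_U\otimes I_V$, is a fusion product of $M_1\otimes W_1$ and $M_2\otimes W_2$ in $\cD$. Moreover, all fusion products exist in $\cD$.
\end{prop}

\begin{proof}
Let $E_U=\bigoplus_{h\in\CC}M_1\otimes M_2$, and let $\phi_U:E_U\to M_1\tens M_2$ be the linear map given by $\pi_hI_U$ on the summand indexed by $h$. Define $\phi_V:E_V\to W_1\tens W_2$ in the same way. Both maps are surjective. Given $X\in\cD$ and $I\in\cI(M_1\otimes W_1,M_2\otimes W_2;X)$, define $\Phi:E_U\otimes E_V\to X$ by
\[
\Phi\big((m_1\otimes m_2)_h\otimes(w_1\otimes w_2)_k\big)=\pi_{h,k}I\big((m_1\otimes w_1)\otimes(m_2\otimes w_2)\big),
\]
where the subscripts indicate summands. Homomorphisms preserve the bigrading, so we must show that there is a unique homomorphism $F$ with $F\circ(\phi_U\otimes\phi_V)=\Phi$. Uniqueness follows from surjectivity.

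Fix $e=(w_1\otimes w_2)_k$. Taking vertex operators from $U\otimes\vac$ and $w'\in(X_{[*,k]})'$ in \eqref{eqn:Jacobi} shows that
\[
m_1\otimes m_2\longmapsto\big(\Phi((m_1\otimes m_2)_h\otimes e)\big)_{h\in\CC}\in\overline{X_{[*,k]}}
\]
is an intertwining map for $U$. By \eqref{eqn:slices} and the universal property of $M_1\tens M_2$, we have $\Phi(-\otimes e)=f_e\circ\phi_U$ for a $U$-homomorphism $f_e:M_1\tens M_2\to X$. By linearity, such an $f_e$ exists for every $e\in E_V$. The same holds with $U$ and $V$ exchanged. Hence $\Phi$ vanishes on
\[
(\Ker\phi_U)\otimes E_V+E_U\otimes(\Ker\phi_V)=\Ker(\phi_U\otimes\phi_V),
\]
and so $\Phi=F\circ(\phi_U\otimes\phi_V)$ for a linear map $F$. This map is a $U$-homomorphism because $F(-\otimes\phi_V(e))=f_e$, and it is a $V$-homomorphism by symmetry. This proves the first assertion.

We have shown that $\cI(X_1,X_2;-)$ is representable on $\cD$ when $X_1$ and $X_2$ are pure tensors. Every object of $\cD$ is the cokernel of a morphism between pure tensors, and $\cI$ sends cokernels in $X_1$ or $X_2$ to kernels. Applying Remark \ref{rem:kernel} first in $X_1$ and then in $X_2$ gives the second assertion.
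\end{proof}

\subsection{Braided tensor category structure}

Apply Theorem \ref{thm:algebra} one variable at a time, taking for $\cC$ the category of right exact functors in the remaining variables. This standard device (compare \cite[Section 3]{MN}) shows that restriction to pure tensors is an equivalence
\begin{equation}\label{eqn:multi}
\Rex(\cD,\ldots,\cD;\cD)\longrightarrow\Rex(\cU,\cV,\ldots,\cU,\cV;\cD)
\end{equation}
for any number of variables. The braided structure inherited by the Deligne product (see \cite[Proposition 5.17]{De} and \cite[Section 4.6]{EGNO}) is obtained as follows. Take a product $\tens\in\Rex(\cD,\cD;\cD)$ with a natural isomorphism
\begin{equation}\label{eqn:distrib}
(M_1\otimes W_1)\tens(M_2\otimes W_2)\cong(M_1\tens M_2)\otimes(W_1\tens W_2).
\end{equation}
By \eqref{eqn:multi}, these data are unique up to unique isomorphism. The unit object is $U\otimes V$. The tensor products of the structure isomorphisms $l,r,\cR,\theta,\cA$ of $\cU$ and $\cV$ extend uniquely from pure tensors to $\cD$, again by \eqref{eqn:multi}. The extensions satisfy the coherence axioms because they do so on pure tensors.

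\begin{proof}[Proof of Theorem \ref{thm:braided}]
(1) Proposition \ref{prop:fusion} shows that $\cD$ has a fusion product $\tens$, which is right exact in each variable. It also provides an isomorphism \eqref{eqn:distrib}, which is natural by \eqref{eqn:morph}. So we may use the fusion product to define the inherited structure. It then suffices to check that the inherited structure isomorphisms satisfy \eqref{eqn:structure}.

On pure tensors, the operators $Y$, $\cY$, $e^{xL(-1)}$, and $e^{2\pi iL(0)}$ are tensor products of the corresponding operators for $U$ and $V$. So each identity in \eqref{eqn:structure} is the tensor product of the corresponding identities in $\cU$ and $\cV$. The product and the iterate converge absolutely: on decomposable vectors, each is a product of two absolutely convergent series, with terms grouped by total intermediate weight.

For arbitrary $X_i\in\cD$, choose surjections $p_i:P_i\to X_i$ from pure tensors. By \eqref{eqn:morph}, the maps $\overline{p_1\tens(p_2\tens p_3)}$ and $\overline{(p_1\tens p_2)\tens p_3}$ carry the product and the iterate for vectors $b_i\in P_i$, term by term, to those for the vectors $p_i(b_i)$. Absolute convergence is preserved, since these maps have transposes on graded duals. The last identity in \eqref{eqn:structure} for the $X_i$ now follows from the identity for the $P_i$ and the naturality of $\cA$. The other four identities follow in the same way from the naturality of $l$, $r$, $\cR$, and $\theta$.

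(2) As in \cite{McR}, we use \cite[Theorem 4.4.1]{CMY}. It concerns a category of finite-length grading-restricted generalized modules for a self-contragredient vertex operator algebra that is closed under subquotients and contragredients and has the structure of \cite{HLZ8}. It states that if the simple objects of such a category are rigid, then the category is rigid. The duals are then the contragredient modules (see \cite[Section 4.3]{CMY}).

We have $(M\otimes W)'\cong M'\otimes W'$ for every pure tensor, so $U\otimes V$ is self-contragredient. If $X$ is a quotient of $M\otimes W$, then $X'$ embeds in $M'\otimes W'$, so $\cD$ is closed under contragredients. A simple object of $\cD$ is a composition factor of a pure tensor. By the proof of Theorem \ref{thm:main}, it is therefore $M\otimes W$ with $M$ and $W$ simple. This object is rigid, since $\otimes:\cU\times\cV\to\cD$ is a monoidal functor by part (1). Hence $\cD$ is rigid. It is ribbon because $e^{2\pi iL(0)}$ on $X'$ is the transpose of $e^{2\pi iL(0)}$ on $X$.
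\end{proof}

\section{\texorpdfstring{$C_1$}{C1}-cofinite examples}

For a weak $V$-module $W$, let $C_1^V(W)$ be the span of the vectors $v_{-1}w$ with $w\in W$ and $\wt v>0$. We call $W$ \emph{$C_1$-cofinite} if $\dim W/C_1^V(W)<\infty$. Suppose $W$ has a $\CC$-grading, bounded below in each coset of $\ZZ$, for which $v_{-1}$ has degree $\wt v$. If $T$ is a graded subspace with $W=T+C_1^V(W)$, then induction on the degree gives
\begin{equation}\label{eqn:span}
W=\mathrm{span}\{v^{(1)}_{-1}\cdots v^{(n)}_{-1}t\mid n\in\NN,\ t\in T,\ \wt v^{(i)}>0\}.
\end{equation}
In particular, objects of $\cC^1_V$ are finitely generated. Huang \cite{Hu} proved that $\cC^1_V$ has the braided monoidal structure of \cite{HLZ8} for every $V$. The case we need, in which $\cC^1_V$ is closed under contragredients, goes back to \cite{CJORY,CY}.

\begin{lemma}\label{lem:C1}
If $\cC^1_V$ is closed under contragredients, then it is a locally finite abelian category closed under subquotients.
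\end{lemma}

\begin{proof}
The category is closed under finite direct sums and quotients, and hence under submodules by duality. So its objects are Noetherian, and hence Artinian by duality. Morphism spaces are finite dimensional because the modules are finitely generated and grading restricted.
\end{proof}

The following argument is a condensed form of the proof of \cite[Theorem 3.7]{McR}.

\begin{proof}[Proof of Theorem \ref{thm:C1}]
Set $\cU=\cC^1_U$ and $\cV=\cC^1_V$. By Lemma \ref{lem:C1} and Theorem \ref{thm:braided}, it suffices to show that $\cD(\cU,\cV)=\cC^1_{U\otimes V}$. We first claim that for any weak $U\otimes V$-module $X$,
\begin{equation}\label{eqn:C1}
C_1^{U\otimes V}(X)=C_1^U(X)+C_1^V(X).
\end{equation}
The inclusion $\supseteq$ is clear. For the other, let $u$ and $v$ be homogeneous with $\wt u+\wt v>0$, and consider $(u\otimes v)_{-1}=\sum_{j\in\ZZ}u_{-1-j}v_{-1+j}$. A term with $j>0$ maps into $C_1^U(X)$, since $j!\,u_{-1-j}=(L_U(-1)^ju)_{-1}$ and $\wt u\geq0$. Similarly, a term with $j<0$ maps into $C_1^V(X)$. The term with $j=0$ maps into one of these spaces because $u$ or $v$ has positive weight. This proves \eqref{eqn:C1}.

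By \eqref{eqn:C1}, pure tensors are $C_1$-cofinite. So are their quotients, and thus $\cD(\cU,\cV)\subseteq\cC^1_{U\otimes V}$. Conversely, let $X\in\cC^1_{U\otimes V}$. Then $W=X/C_1^U(X)$ is a bigraded weak $V$-module, and it is $C_1$-cofinite by \eqref{eqn:C1}. Apply \eqref{eqn:span} to $W$, graded by total weight, with $T$ finite dimensional and bigraded. Each $v^{(i)}_{-1}$ raises the $L_V(0)$-weight by the positive integer $\wt v^{(i)}$, and $V$ has finite-dimensional weight spaces. So each generalized $L_V(0)$-eigenspace $X_{[*,k]}/C_1^U(X_{[*,k]})$ of $W$ is finite dimensional. The $U$-module $X_{[*,k]}$ is grading restricted because $X_{[h,k]}\subseteq X_{[h+k]}$, and thus $X_{[*,k]}\in\cU$. Hence $X=\bigoplus_kX_{[*,k]}\in\wh\cU$, and by symmetry $X\in\wh\cV$. Since $X$ is finitely generated, it lies in $\cD=\cD(\cU,\cV)$.
\end{proof}

\end{document}
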